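# Optimal doubling of caloric measure and flatness of the boundary

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper asks how much of the geometry of a time-dependent domain in $\mathbf R^n\times\mathbf R$ can be recovered from the doubling behavior of its caloric measure. We show that if the measure doubles asymptotically like Lebesgue measure on a hyperplane, then a sufficiently flat domain is Reifenberg flat with vanishing constant. Nothing is assumed about surface measure or the Poisson kernel. If flatness is replaced by an exterior corkscrew condition, the conclusion holds away from a closed null set. We also show that, near flat points, flatness is controlled *linearly* by the failure of optimal doubling.

For harmonic measure, the equivalence of vanishing flatness and optimal doubling is due to Kenig and Toro [KT]. Hofmann, Lewis and Nyström [HLN] proved one half of the parabolic analogue: vanishing flatness implies optimal doubling. Their partial converse concerns chord arc domains with small constant, and it also assumes that the logarithm of the Poisson kernel is in VMO. Nyström [N] and Engelstein [E] developed that converse further, keeping the hypothesis on the kernel. To our knowledge, the converse under a doubling hypothesis alone has remained open.

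The elliptic proof rests on the Kowalski–Preiss classification of uniform measures [KP], which uses the fact that the squared distance is a polynomial. Merlo, Mourgoglou and Puliatti [MMP] have extended such moment methods to the polynomial gauge $|x|^4+t^2$. Parabolic cylinders have no comparable structure, and we use the heat equation instead.

Write $X=(x,t)$, $\|X\|=\max(|x|,|t|^{1/2})$ and $H=\Delta-\partial_t$. Distances are measured with $\|\cdot\|$. For $a>0$ let
$$C^a_r(X)=B_r(x)\times(t-ar^2,t+ar^2),\qquad C_r(X)=C_r^1(X),\qquad C_r=C_r(0).$$

*Definition* 1.1. Let $\Omega,U\subset\mathbf R^{n+1}$ be open. We call $(\Omega,u)$ a *caloric pair* in $U$ if $u$ is continuous in $U$, positive and caloric in $\Omega\cap U$, and zero in $U\setminus\Omega$. Then $\mu=Hu$ is a Radon measure carried by $\Gamma=\partial\Omega\cap U$.

The main example is the Green function of a regular domain, extended by zero, with $U$ a region that excludes the pole and in which the Green function is positive on $\Omega$. After the reflection $t\mapsto-t$ this is a caloric pair, and $\mu$ is caloric measure. The definitions below are invariant under this reflection. Time-independent pairs correspond to harmonic measure.

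*Definition* 1.2. For $X\in\Gamma$, let $\theta(X,r)$ be the infimum of those $\varepsilon$ for which some unit vector $\nu\in\mathbf R^n$ satisfies
$$\{Y\in C_r(X):(y-x)\cdot\nu>\varepsilon r\}\subset\Omega,\qquad \{Y\in C_r(X):(y-x)\cdot\nu<-\varepsilon r\}\subset\Omega^c .$$
The set $\Omega$ is *$\delta$-Reifenberg flat* if $\theta(X,r)\le\delta$ for small $r$, locally uniformly in $X\in\Gamma$. It is *Reifenberg flat with vanishing constant* if this holds for every $\delta>0$.

*Definition* 1.3. The *$\kappa$-corkscrew condition* holds at $(X,r)$ if $C_r(X)\setminus\Omega$ contains two cylinders of radius $\kappa r$, one lying after time $t+\kappa^2r^2$ and one before time $t-\kappa^2r^2$. We say that $\Omega$ satisfies this condition if it holds for small $r$, locally uniformly in $X\in\Gamma$.

If $\theta(X,r)<1/4$, the condition holds at $(X,r)$ with $\kappa=1/8$.

*Definition* 1.4. Let $b$ be the volume of the unit ball of $\mathbf R^{n-1}$, with $b=1$ if $n=1$. For $X\in\Gamma$ put
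$$m^a(X,r)=\frac{\mu(C^a_r(X))}{2ab\,r^{n+1}},\qquad D^a(X,r)=\sup_{1\le\tau\le2}\Big|\log\frac{m^a(X,\tau r)}{m^a(X,r)}\Big| .$$
The measure $\mu$ is *asymptotically optimally doubling with aspect ratio $a$* if $D^a(X,r)\to0$ as $r\to0$, locally uniformly on $\Gamma$. When $a=1$, which is the usual notion, we omit all mention of $a$.

Let $\mathcal R$ be the set of $X\in\Gamma$ at which $\theta(X,r)\to0$ as $r\to0$. Sections 2, 3 and 4 study blow-up limits. In Section 5 we deduce the following two results.

THEOREM A. *Let $(\Omega,u)$ be a caloric pair satisfying the $\kappa$-corkscrew condition, and let $\mu$ be asymptotically optimally doubling. Then:*

1. *$\mathcal R$ is relatively open in $\Gamma$, and $\theta(\cdot,r)\to0$ locally uniformly on $\mathcal R$.*
2. *There is $\delta=\delta(n,\kappa)>0$ such that $X\in\mathcal R$ whenever $\liminf_{r\to0}\theta(X,r)<\delta$.*
3. *$\mu(\Gamma\setminus\mathcal R)=0$.*

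*In particular, there is $\delta_n>0$ such that every $\delta_n$-Reifenberg flat $\Omega$ with asymptotically optimally doubling $\mu$ is Reifenberg flat with vanishing constant.*

Together with [HLN], this characterizes vanishing flatness, among sufficiently flat domains, by the doubling of caloric measure. If cylinders of all shapes are allowed, we can also identify the singularities.

THEOREM B. *Assume in addition that $\mu$ is asymptotically optimally doubling with every aspect ratio. Then each blow-up of $\Gamma$ has the form $\Sigma\times\mathbf R$. Here either $\Sigma\subset\mathbf R^n$ is a hyperplane, or $n\ge4$ and $\Sigma$ is congruent to $\{x_4^2=x_1^2+x_2^2+x_3^2\}$. If $n\le3$, then $\Omega$ is Reifenberg flat with vanishing constant.*

The cone does occur. Take $u=(\rho^2-x_4^2)^+/\rho$ with $\rho^2=x_1^2+x_2^2+x_3^2$, which is the example of [KT, Proposition 3.1]. So for $n\geq 4$ the set $\Gamma\setminus\mathcal R$ can be nonempty.

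Section 6 is quantitative. For a function $f(X,r)$ write
$$f^*(X_0)=\limsup_{\Gamma\ni X\to X_0,\ r\to0}f(X,r).$$

THEOREM C. *Let $(\Omega,u)$ satisfy the $\kappa$-corkscrew condition, and suppose that $\liminf_{r\to0}\theta(X_0,r)<\delta(n,\kappa)$.*

1. *We have $\theta^*(X_0)\le C(n,\kappa)\,D^*(X_0)$.*
2. *If $0<\alpha<1$ and $D(X,r)=O(r^\alpha)$ uniformly near $X_0$, then $\theta(X,r)=O(r^\alpha)$ uniformly near $X_0$. Moreover $\Gamma$ is a $C^{1+\alpha,(1+\alpha)/2}$ graph there.*

The exponent is sharp. Indeed, above a $C^{1+\alpha,(1+\alpha)/2}$ graph, the Schauder estimates and Hopf's lemma give $D=O(r^\alpha)$. Theorem C also says something new about harmonic measure. For it, [KT] gives no rate, while the theorems of [DKT] and [PTT] on general measures give $C^{1,\beta}$ regularity for some $\beta=\beta(\alpha)>0$.

Several of our tools have precedents. Blow-ups with moving centers are used as in [KT]. The gradient bound of Section 4 has counterparts in [AC] and [HLN], and Lemma 4.2 is a variant of the boundary asymptotics in [CS, Chapter 11]. Flat solutions of the parabolic Bernoulli problem were studied in [AW] and [E]. Our improvement of flatness follows the linearization scheme of De Silva [D], with the boundary condition supplied by the measure of cylinders. The scaling argument of Section 6 is modeled on Simon's [S].

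We have not determined whether the additional hypothesis of Theorem B is needed.

CONJECTURE. *The conclusions of Theorem B hold under the hypotheses of Theorem A.*

## 2. Blow-ups and uniform solutions

Here we show that optimal doubling produces blow-up limits whose measure is exactly uniform on cylinders, and that flatness passes from such a limit back to the approximating domains. Constants depend on $n$ and $\kappa$ unless we say otherwise. We often use the fact that caloric functions are real analytic in $x$.

Let $\Pi=\{x_n=0\}\subset\mathbf R^{n+1}$, with points $\xi=(x',t)$ and Lebesgue measure $\sigma$. Thus $H(x_n^+)=\sigma$, and $m\equiv1$ for this measure.

LEMMA 2.1. *If $C_{3r}(X)\subset U$ and the corkscrew condition holds at $(X,r)$, then*
$$\sup_{C_{\kappa r/2}(X)}u\le Cr\,m(X,2r).$$

*Proof.* Let $h\ge u$ be caloric in $C_{2r}(X)$ and equal to $u$ on the parabolic boundary. Then $h-u$ is the Green potential of $\mu$. Comparing the Green function with the heat kernel gives
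$$\int_{C_{2r}(X)}(h-u)\le 8r^2\mu(C_{2r}(X)).$$
On the later exterior cylinder $Q$ we have $u=0$, so $\inf_Qh\le Cr\,m(X,2r)$. Harnack's inequality bounds $h$ on $C_{\kappa r/2}(X)$ by $C\inf_Qh$. □

In particular, $\Gamma=\operatorname{spt}\mu$ under the corkscrew condition.

*Definition* 2.1. A caloric pair in $C_{4R}$ is *$(\eta,R)$-admissible* if $0\in\Gamma$, $m(0,1)=1$, and for all $X\in\Gamma\cap C_R$ and $r\le R$ the corkscrew condition holds and $D(X,r)\le\eta$.

Multiplying $u$ by a constant changes neither $\theta$ nor $D$, so the normalization $m(0,1)=1$ is harmless.

*Definition* 2.2. The class $\mathcal U$ of *uniform solutions* consists of the continuous functions $u\ge0$ on $\mathbf R^{n+1}$ such that $\mu=Hu$ is a nonnegative measure whose support $\Gamma$ contains $0$, and
$$m(X,r)=1\quad(X\in\Gamma,\ r>0),\qquad u\le C_0\operatorname{dist}(\cdot,\Gamma).$$
The constant $C_0=C_0(n,\kappa)$ is fixed by the next lemma.

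LEMMA 2.2. *Let $(\Omega_k,u_k)$ be $(\eta_k,R_k)$-admissible, with $\eta_k\to0$ and $R_k\to\infty$. Along a subsequence, $u_k\to u\in\mathcal U$ locally uniformly, $\mu_k\rightharpoonup\mu$, and $\Gamma_k\to\Gamma$ locally in the Hausdorff sense.*

*Proof.* For fixed $r,\rho>0$ we have $m_k(0,\rho)\to1$ and $m_k(X,r)/m_k(X,\rho)\to1$, uniformly for bounded $X\in\Gamma_k$. Also
$$C_{\rho-\|X\|}\subset C_\rho(X)\subset C_{\rho+\|X\|}.$$
Taking $\rho$ large gives
$$m_k(X,r)\to1\quad\text{uniformly for bounded }X\in\Gamma_k. \tag{2.1}$$
Iterating $D_k\le\eta_k$ gives $m_k(X,s)\le4s^{-1/2}$ for $s\le1$ and $k$ large. By Lemma 2.1, $u_k\le C_K\operatorname{dist}(\cdot,\Gamma_k)^{1/2}$ on each compact set $K$. Together with interior estimates, this makes the $u_k$ equicontinuous.

Pass to a subsequence with $u_k\to u$. Then $\mu_k\rightharpoonup\mu=Hu$. By (2.1), $\Gamma_k\to\operatorname{spt}\mu$ and $m\equiv1$ on this set. Finally, Lemma 2.1 and (2.1) give $u\le C_0\operatorname{dist}(\cdot,\Gamma)$. □

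Under the hypotheses of Theorem A, the lemma applies to rescalings about points $X_k$ of a compact subset of $\Gamma$, at scales $r_k\to0$. We call the resulting limits *blow-ups*.

The same proof shows that $\mathcal U$ is compact. It is invariant under rotations in $x$, under recentering at points of $\Gamma$, and under $u\mapsto u(rx,r^2t)/r$. So blow-ups of uniform solutions are again uniform solutions. We also have
$$u(\cdot,t)\not\equiv0\qquad\text{for }u\in\mathcal U\text{ and }t<0. \tag{2.2}$$
Otherwise $u$, being subcaloric with linear growth, would vanish at all later times, although $0\in\operatorname{spt}\mu$.

*Definition* 2.3. A function $u$ is *$\varepsilon$-flat in $C_r(X)$ in the direction $\nu$*, where $|\nu|=1$, if
$$((y-x)\cdot\nu-\varepsilon r)^+\le u(Y)\le((y-x)\cdot\nu+\varepsilon r)^+\qquad\text{for }Y\in C_r(X).$$
The *excess* $E(X,r)$ is the infimum of those $\varepsilon$ for which some positive multiple of $u$ is $\varepsilon$-flat in $C_r(X)$ in some direction.

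For a caloric pair, $\theta\le E$.

LEMMA 2.3. *In the setting of Lemma 2.2, let $\Gamma_k\ni X_k\to X$, $s_k\to s>0$ and $0<\varepsilon\le\kappa/10$. Suppose that, in $C_{2s}(X)$,*
$$|u-((y-x)\cdot\nu)^+|\le\varepsilon s\qquad\text{and}\qquad\Gamma\subset\{|(y-x)\cdot\nu|\le\varepsilon s\}.$$
*Then $E_k(X_k,s_k)\le4\varepsilon$ for large $k$.*

*Proof.* Let $\ell=(y-x_k)\cdot\nu$. For large $k$, in $C_{s_k}(X_k)$ we have $|u_k-\ell^+|\le2\varepsilon s_k$ and $\Gamma_k\subset\{|\ell|\le2\varepsilon s_k\}$.

On an exterior cylinder $u_k=0$, so $\ell\le2\varepsilon s_k$ there. That cylinder has radius $\kappa s_k$, so it meets the convex set $C_{s_k}(X_k)\cap\{\ell<-2\varepsilon s_k\}$. This set avoids $\Gamma_k$, hence $u_k$ vanishes on all of it. It follows that $u_k$ is $4\varepsilon$-flat in $C_{s_k}(X_k)$. □

## 3. Linearization of the doubling condition

Suppose the boundary is within $\varepsilon$ of a hyperplane. Projecting onto the hyperplane then changes the measure of a cylinder by $O(\varepsilon^2)$ on average. The measure itself responds to the boundary at order $\varepsilon$. So, to first order, doubling is a condition on the normal derivative of a caloric function in a half space.

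Let $Q_r(\xi)=C_r(\xi)\cap\Pi$ and $\chi_r=\mathbf 1_{Q_r(0)}/\sigma(Q_r(0))$. Let $W$ be either $\mathbf R^{n+1}$ or the box $\{\xi\in Q_{1/2}(0),\ |x_n|<1/2\}$.

LEMMA 3.1. *Let $u_k\ge0$ be continuous, let $\mu_k=Hu_k\ge0$, and suppose $u_k=0$ on $\Gamma_k=\operatorname{spt}\mu_k$. Let $\varepsilon_k\to0$. Assume that on each compact $K\subset W$, for large $k$,*
$$(x_n-C_K\varepsilon_k)^+\le u_k\le(x_n+C_K\varepsilon_k)^+ .$$
*Let $\mu_k'$ be the projection onto $\Pi$ of the restriction of $\mu_k$ to $\{|x_n|<1/4\}$. Along a subsequence:*

1. *The functions $w_k=(u_k-x_n)/\varepsilon_k$ converge locally uniformly in $W\cap\{x_n>0\}$ to a caloric function $v$. We extend $v$ evenly in $x_n$.*
2. *The measures $(\mu'_k-\sigma)/\varepsilon_k$ converge in $\mathcal D'(W\cap\Pi)$ to some $g$, and $Hv=2g\otimes\delta_0(x_n)$.*
3. *For $\xi$ in a compact set $K'\subset W\cap\Pi$ and $k$ large, some point $Y_k(\xi)\in\Gamma_k$ of height $O(\varepsilon_k)$ projects to $\xi$. If $r$ is fixed and $\overline{C_r(\xi)}\subset W$ for all $\xi\in K'$, then*
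$$|m_k(Y_k(\xi),r)-\chi_r*\mu_k'(\xi)|\le e_k(\xi),\qquad\text{where }\int_{K'}e_k\,d\sigma=O(\varepsilon_k^2).$$

*Proof.* We have $|w_k|\le C_K$ on $K\cap\{x_n\ge0\}$, and $\Gamma_k\cap K\subset\{|x_n|\le C'_K\varepsilon_k\}$. This gives 1.

Let $\varphi\in C_c^\infty(W)$ be even in $x_n$. Then
$$\int\varphi\,d(\mu_k-\sigma)=\int(u_k-x_n^+)(\Delta+\partial_t)\varphi .$$
On $\Gamma_k$ we have $\varphi(x,t)=\varphi(x',0,t)+O(\varepsilon_k^2)$, and the $\mu_k$ are locally bounded. The region $x_n<0$ contributes $O(\varepsilon_k^2)$ to the right side. Dividing by $\varepsilon_k$, we find that $g$ exists and that
$$\langle g,\varphi|_\Pi\rangle=\int_{x_n>0}v\,(\Delta+\partial_t)\varphi. \tag{3.1}$$
This gives 2.

On a vertical segment of length $O(\varepsilon_k)$ through $\xi$, the function $u_k$ vanishes near one end and is positive near the other. It is therefore not analytic on the segment, which must meet $\Gamma_k$. This gives $Y_k(\xi)$. Since $\Gamma_k$ has height $O(\varepsilon_k)$,
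$$\mu_k'\big(\{|y'-x'|<r-C\varepsilon_k^2,\ |s-t|<r^2\}\big)\le\mu_k(C_r(Y_k(\xi)))\le\mu_k'(Q_r(\xi)),$$
where $C$ depends on $r$ and $K'$. By Fubini's theorem, the difference of the outer terms has integral $O(\varepsilon_k^2)$ over $K'$. □

## 4. Flat uniform solutions

We now prove that a uniform solution which is flat at one scale improves at all smaller scales. We first show that uniformity forces $|\nabla u|=1$ on $\Gamma$ in a weak sense.

LEMMA 4.1. *If $u\in\mathcal U$, then $u(\cdot,t)$ is $1$-Lipschitz for every $t$.*

LEMMA 4.2. *If $u\in\mathcal U$ vanishes on $\{x_n\le0,\ t\le0\}$, then $u=x_n^+$ for $t\le0$.*

*Proof of Lemma* 4.1. By interior estimates, $L=\sup_{\Gamma^c}|\nabla u|$ is finite. We may assume $L>0$. Choose points at which $|\nabla u|\to L$, and rescale about them by their distance to $\Gamma$. The limit, still called $u$, is a translate of a uniform solution. It satisfies $|\nabla u|\le L$, $0\notin\Gamma$, and $\nabla u(0)=Le$ for a unit vector $e$.

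Apply the strong maximum principle to $\partial_eu$. It gives $\nabla u=Le$ and $\partial_tu=0$ at every point that can be reached from $0$ by a path in $\Gamma^c$ along which time decreases. At these points $u=L(x\cdot e+\beta)$, where $\beta=u(0)/L>0$. Since $u=0$ on $\Gamma$, the segment from $0$ to any point of $\{x\cdot e+\beta>0,\ t<0\}$ avoids $\Gamma$. So the formula holds on that whole set.

For $t<0$, the function $u-L(x\cdot e+\beta)^+$ is continuous, nonnegative, and subcaloric where it is positive. It is therefore subcaloric. Thus $\mu$ dominates $L$ times Lebesgue measure on $\{x\cdot e+\beta=0,\ t<0\}$. Since $m\equiv1$, we get $L\le1$. □

*Proof of Lemma* 4.2. The solutions satisfying the hypothesis form a compact class $\mathcal U^+$, closed under blow-up at $0$. Let $A(u)$ be the least constant with $u\le A(u)x_n^+$ for $t\le0$. By Lemma 4.1 and (2.2), $0<A(u)\le1$.

If $u=A(u)x_n^+$ for $t\le0$, then $m\equiv1$ forces $A(u)=1$.

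Otherwise $w=A(u)x_n-u$ is nonnegative and supercaloric in $\{x_n>0,\ t<0\}$, and $w(\cdot,t_0)\not\equiv0$ for some $t_0<0$. Compare $w$ with the solution of the Dirichlet problem in the half space whose data at time $t_0$ is a nonzero, nonnegative, compactly supported minorant of $w(\cdot,t_0)$. This gives $w\ge cx_n$ near $0$ for $t\le0$, with $c>0$. Hence any blow-up of $u$ at $0$ has a strictly smaller value of $A$.

The functional $A$ is lower semicontinuous, so it attains its minimum on $\mathcal U^+$. At a minimizer the first alternative holds, so the minimum is $1$. Thus $A\equiv1$, and the second alternative never occurs. □

COROLLARY 4.1. *Let $u\in\mathcal U$ and $X\in\Gamma$. If $\psi$ is smooth, $\psi(X)=0$, and $u\le\psi^+$ near $X$, then $|\nabla\psi(X)|\ge1$.*

*Proof.* A blow-up at $X$ is bounded by $(\nabla\psi(X)\cdot x)^+$. Apply (2.2) and Lemma 4.2. □

COROLLARY 4.2. *If $u\in\mathcal U$ vanishes on a cylinder contained in $\{t<0\}$, then, up to rotation, some blow-up of $u$ equals $x_n^+$ for $t\le0$.*

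*Proof.* Choose $\overline{B_\rho(y)}\times[t_1,t_2]$ inside the cylinder. The set $\Gamma$ meets the slab $t_1<t<t_2$, since otherwise analyticity would contradict (2.2). So for large $\Lambda$ the compact set
$$\{|x-y|\le\rho+\Lambda(t-t_1),\ t_1\le t\le t_2\}$$
meets $\Gamma$. Take a point of the intersection with least time $t_0$. Then $t_0>t_1$, and by analyticity $u$ vanishes on the part of this set where $t\le t_0$. After a rotation, Lemma 4.2 applies to any blow-up at that point. □

LEMMA 4.3. *There are $\lambda_0,\varepsilon_0\in(0,1)$ with the following property. If $u\in\mathcal U$ is $\varepsilon$-flat in $C_1$ and $0<\varepsilon\le\varepsilon_0$, then $u$ is $\varepsilon/2$-flat in $C_{\lambda_0}$ in some direction.*

*Proof.* Let $u_k\in\mathcal U$ be $\varepsilon_k$-flat in the direction $e_n$, with $\varepsilon_k\to0$. It suffices to obtain the conclusion along a subsequence, with $\lambda_0$ depending only on $n$.

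Apply Lemma 3.1 in the box. Since $m_k\equiv1$, parts 2 and 3 show that $\chi_r*g=0$ locally for small $r$. Hence $g=0$. So $v$ is even and caloric across $\Pi$, with $|v|\le1$.

Let $P_k$ be the closure of $\{u_k>0\}$. On $P_k\cap C_1$ we have $x_n\ge-\varepsilon_k$ and $|w_k|\le1$. We claim that, uniformly in $C_{1/4}$,
$$w_k\ge v(x',x_n^+,t)-o(1),\qquad\text{and}\qquad w_k\le v+o(1)\ \text{ on }P_k. \tag{4.1}$$
By Lemma 4.1, $w_k$ is nonincreasing in $x_n$. The first inequality therefore follows from the convergence in $\{x_n>0\}$.

Suppose the second fails. Then there are $X_k\in P_k$ with $X_k\to X_0\in\Pi$ and $w_k(X_k)\to v(X_0)+J$, where $0<J\le2$. Put
$$q=|x'-x_0'|^2+(t-t_0)^2,\qquad\varphi=3\rho^{-2}q-x_n-Nx_n^2,\qquad V=\{q\le\rho^2,\ |x_n|\le h\}.$$
Choose the parameters in the following order:

- $\rho$ small, so that $|v-v(X_0)|\le J/4$ when $q\le\rho^2$ and $|x_n|\le\rho$;
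- $N$ large, so that $H\varphi<0$ there;
- $h\le\rho$ small, so that $h+Nh^2\le J/4$.

For large $k$ the bottom of $V$ misses $P_k$. On the top of $V$ we have $w_k-\varphi\le v(X_0)+J/2+o(1)$. On $P_k\cap V\cap\{q=\rho^2\}$ we have $w_k-\varphi\le-3/2$. So the maximum $c_k$ of $w_k-\varphi$ over $P_k\cap V$ is attained at an interior point $Z_k$ of $V$. Setting $\psi_k=x_n+\varepsilon_k(\varphi+c_k)$, we get
$$u_k\le\psi_k^+\ \text{ in }V,\qquad u_k(Z_k)=\psi_k(Z_k).$$

If $u_k(Z_k)>0$, then $u_k-\psi_k$ has a local maximum at $Z_k$. This is impossible because $H(u_k-\psi_k)>0$ there. So $u_k(Z_k)=0$.

Moreover $Z_k\in\Gamma_k$. Otherwise $u_k$ would be caloric near $Z_k$ and zero on $\{\psi_k<0\}$. By analyticity it would vanish near $Z_k$, although $Z_k\in P_k$.

The height of $Z_k$ is $O(\varepsilon_k)$, so
$$|\nabla\psi_k(Z_k)|=1-\varepsilon_k+O(\varepsilon_k^2)<1.$$
This contradicts Corollary 4.1 and proves (4.1).

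Since $0\in P_k$ and $w_k(0)=0$, (4.1) gives $v(0)=0$. By evenness and interior estimates, $|v-z\cdot x'|\le C\lambda_0^2$ in $C_{\lambda_0}$, for some $z\in\mathbf R^{n-1}$ with $|z|\le C$. Also $|(\varepsilon_kz,1)|=1+O(\varepsilon_k^2)$. By (4.1), $u_k$ is $(C\lambda_0+o(1))\varepsilon_k$-flat in $C_{\lambda_0}$ in the direction of $(\varepsilon_kz,1)$. Choose $\lambda_0\le1/8$ with $C\lambda_0\le1/4$. □

PROPOSITION 4.1. *There are $\delta_1,\gamma>0$ with the following property. Let $u\in\mathcal U$ satisfy $\Gamma\cap C_1\subset\{|x_n|\le\delta_1\}$, and let $u=0$ on $C_1\cap\{x_n<-\delta_1\}$. Then for every $s\le1/2$, the function $u$ is $Cs^\gamma$-flat in $C_s$ in some direction.*

*Proof.* By iterating Lemma 4.3, it suffices to show that $u$ is $\varepsilon_0$-flat in $C_{1/2}$ when $\delta_1$ is small. By compactness of $\mathcal U$, this reduces to showing that $u=x_n^+$ in $C_1$ when $\delta_1=0$.

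In that case $\mu$ is carried in $C_1$ by $\Pi$. Since $m\equiv1$, differentiation with respect to $\sigma$ gives $\mu=\sigma|_\Gamma$ in $C_1$. Then $m(0,1)=1$ gives $\mu=\sigma$ there. So $u-x_n^+$ is caloric in $C_1$ and vanishes for $x_n<0$. By analyticity it is zero. □

## 5. Regular and singular boundary points

We return to caloric pairs and prove Theorems A and B. Both rest on the passage from blow-ups back to the original domain. For Theorem A we first show that flatness at a single scale persists. Set $\delta=\delta_1/4$.

LEMMA 5.1. *Given $\varepsilon>0$, there are $\lambda\in(0,1)$, $\eta>0$ and $R>1$ such that every $(\eta,R)$-admissible pair with $\theta(0,1)<\delta_1$ satisfies $E(0,s)\le\varepsilon$ for $\lambda^2\le s\le\lambda$.*

*Proof.* We may assume $\varepsilon\le\kappa/4$. With the constants of Proposition 4.1, choose $\lambda\le1/4$ so that $C(2\lambda)^\gamma\le\varepsilon/8$.

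Suppose the lemma fails for pairs with $\eta_k\to0$ and $R_k\to\infty$, at scales $s_k\to s\in[\lambda^2,\lambda]$. The limit given by Lemma 2.2 satisfies the hypotheses of Proposition 4.1, so it is $\varepsilon/8$-flat in $C_{2s}$. Lemma 2.3 then gives $E_k(0,s_k)\le\varepsilon$, a contradiction. □

COROLLARY 5.1. *Given $\varepsilon>0$, there is $\eta=\eta(\varepsilon,n,\kappa)>0$ with the following property. If $\Omega$ satisfies the corkscrew condition, $\liminf_{r\to0}\theta(X_0,r)<\delta$ and $D^*(X_0)<\eta$, then $E^*(X_0)\le\varepsilon$.*

*Proof.* We may assume $\varepsilon<\delta$. Take $\lambda,\eta,R$ from Lemma 5.1. All sufficiently small rescalings about points of $\Gamma$ near $X_0$ are $(\eta,R)$-admissible.

Let $X\in\Gamma$ be near $X_0$, let $r$ be small, and suppose $\theta(X,r)<\delta$. Then $\theta(Y,r/2)\le4\theta(X,r)<\delta_1$ for $Y\in\Gamma\cap C_{r/2}(X)$. Since $\theta\le E$, we can apply Lemma 5.1 successively at the scales $\lambda^jr/2$. We obtain
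$$E(Y,s)\le\varepsilon\qquad\text{for }Y\in\Gamma\cap C_{r/2}(X),\ s\le\lambda r/2. \tag{5.1}$$
Now take $X=X_0$. □

*Proof of Theorem* A. Here $D^*\equiv0$. By Corollary 5.1, $\theta^*(X_0)=0$ whenever $\liminf_{r\to0}\theta(X_0,r)<\delta$. Statements 1 and 2 follow. So does the last assertion, with $\kappa=1/8$.

Suppose that $\mu(\Gamma\setminus\mathcal R)>0$. Since $\mu$ is locally doubling, $\Gamma\setminus\mathcal R$ has a point $X_0$ of $\mu$-density one. Let $(\Omega_k,u_k)$ be rescalings about $X_0$ converging to $u\in\mathcal U$. The earlier exterior cylinders show that Corollary 4.2 applies to $u$.

Hence, for any $\varepsilon>0$, the hypotheses of Lemma 2.3 hold at some point and some scale $s$. So there are bounded $X_k\in\Gamma_k$ with $\theta_k(X_k,s)<\delta$. By (5.1) and statement 2, every point of $\Gamma_k\cap C_{s/2}(X_k)$ corresponds to a point of $\mathcal R$. By (2.1), these cylinders carry a fixed fraction of $\mu_k(C_M)$ for some fixed $M$. This contradicts the choice of $X_0$. □

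For Theorem B we use the following classification.

THEOREM ([KP]). *Let $\nu$ be a nonzero Radon measure on $\mathbf R^n$ with $\nu(B_r(x))=br^{n-1}$ for all $x\in\operatorname{spt}\nu$ and $r>0$. Then either $\operatorname{spt}\nu$ is a hyperplane, or $n\ge4$ and $\operatorname{spt}\nu$ is congruent to $\{x_4^2=x_1^2+x_2^2+x_3^2\}$.*

For $n=1$ the support is a single point, and the statement is trivial.

*Proof of Theorem* B. Let $u\in\mathcal U$ be a blow-up, with measure $\mu$ and support $\Gamma$. The proof of (2.1) applies to each aspect ratio. It shows that $m^a(X,r)$ is a constant $c_a$, independent of $X\in\Gamma$ and $r>0$. Blow-ups of $u$ have the same constants. By Corollary 4.2, one of them equals $x_n^+$ for $t\le0$, so $c_a=1$. Therefore
$$\mu\big(B_r(x)\times(t-h,t+h)\big)=2h\,br^{n-1}\qquad\text{for }(x,t)\in\Gamma,\ r,h>0. \tag{5.2}$$

It follows that $\mu(B\times I)\le C_B|I|$ for every ball $B$ and interval $I$. So we may write $d\mu=d\mu_t\,dt$. For almost every $t$, the measure $\mu_t$ is the weak limit of its averages over $(t-h,t+h)$. For these $t$, (5.2) shows that $\mu_t$ has support $\Gamma_t=\{x:(x,t)\in\Gamma\}$, and that $\mu_t(B_r(x))=br^{n-1}$ for $x\in\Gamma_t$.

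Fix $(x,t)\in\Gamma$ and set
$$f_r(\tau)=\frac{\mu_\tau(B_r(x))}{br^{n-1}}.$$
For almost every $\tau$ we have $f_r(\tau)\le2^{n-1}$, and $f_r(\tau)\to\mathbf 1_{\Gamma_\tau}(x)$ as $r\to0$. By (5.2), $f_r$ has mean $1$ on every interval centered at $t$. Dominated convergence gives $x\in\Gamma_\tau$ for almost every $\tau$, and hence for all $\tau$ because $\Gamma$ is closed. Thus $\Gamma=\Sigma\times\mathbf R$, and [KP] identifies $\Sigma$.

Now let $n\le3$, so that $\Gamma=\{x\cdot\nu=0\}$ for some unit vector $\nu$. Fix $0<\varepsilon<\kappa/2$. For large $k$, each of the two sets $C_1\cap\{\pm x\cdot\nu>\varepsilon\}$ lies in $\Omega_k$ or in $\Omega_k^c$. By the corkscrew condition, one of them lies in $\Omega_k^c$. If both did for infinitely many $k$, analyticity would give $u=0$ in $C_1$, which is false. So $\theta_k(0,1)\le\varepsilon$ for large $k$. This holds for every convergent blow-up sequence, so $\Omega$ is Reifenberg flat with vanishing constant. □

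## 6. A linear estimate for the flatness

In this section we linearize the caloric pair itself, rather than its blow-ups. Theorem C comes from the following decay estimate. Throughout, $\alpha\in(0,1)$ is fixed.

MAIN LEMMA. *There are $M\ge2$ and $c,\varepsilon_1>0$, depending only on $n$ and $\alpha$, with the following property. Let $(\Omega,u)$ be a caloric pair in $C_{4M}$ with $0\in\Gamma$, and let $0<\varepsilon\le\varepsilon_1$. Suppose that for all $Y\in\Gamma\cap C_M$ and $s\le M$,*
$$E(Y,s)\le\varepsilon\max(1,s)^\alpha,\qquad D(Y,s)\le c\,\varepsilon .$$
*Then $E(0,1)\le\varepsilon/8$.*

We derive the theorem first.

*Proof of Theorem* C. Consider a pair in $C_4$ and a number $\tau>0$. Put $\phi(s)=\tau+s^\alpha$, and assume that
$$E(X,r)\le\varepsilon_1/4,\qquad D(X,r)\le\phi(r)\qquad\text{for }X\in\Gamma\cap C_1,\ r\le1. \tag{6.1}$$
Let $d(X)=1-\|X\|$ and
$$A=\sup\Big\{\frac{E(X,r)}{\phi(r/d(X))}:\ X\in\Gamma\cap C_1,\ 0<r\le d(X)\Big\}.$$
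This is finite because $\tau>0$. We claim that $A\le C(n,\alpha)$.

Choose $(X,r)$ at which the quotient is at least $A/2$, and write $d=d(X)$. If $r>d/(2M)$, then $A\le2(2M)^\alpha$. Otherwise put $\varepsilon=2A\phi(r/d)$, so that $\varepsilon\le4E(X,r)\le\varepsilon_1$. For $Y\in\Gamma\cap C_{Mr}(X)$ we have $d(Y)\ge d/2$. Hence, for $s\le M$,
$$E(Y,sr)\le A\phi(2sr/d)\le\varepsilon\max(1,s)^\alpha,\qquad D(Y,sr)\le M\phi(r/d)=\frac{M\varepsilon}{2A}.$$
If $A\ge M/c$, the Main Lemma gives $E(X,r)\le A\phi(r/d)/4$, contrary to the choice of $(X,r)$. This proves the claim. Therefore
$$E(X,r)\le C(\tau+r^\alpha)\qquad\text{for }X\in\Gamma\cap C_{1/2},\ r\le1/2. \tag{6.2}$$

Let $\eta$ be given by Corollary 5.1 for $\varepsilon_1/8$. If $D^*(X_0)\ge\eta$, statement 1 is trivial because $\theta\le1$. Otherwise, for any $\tau>D^*(X_0)$, a small enough rescaling about $X_0$ satisfies (6.1) with $\alpha=1/2$. Then (6.2) gives statement 1.

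Under the hypothesis of 2, a single rescaling satisfies (6.1) for all $\tau>0$. So $E(X,r)\le Cr^\alpha$ near $X_0$. The directions of flatness at the scales $r$ and $r/2$ then differ by $O(r^\alpha)$. They converge to a unit vector $\nu(X)$, and
$$|(y-x)\cdot\nu(X)|\le C\|Y-X\|^{1+\alpha},\qquad|\nu(X)-\nu(Y)|\le C\|X-Y\|^\alpha$$
for $X,Y\in\Gamma$ near $X_0$. Since $\Gamma$ separates the two sides of each flat cylinder, it is a $C^{1+\alpha,(1+\alpha)/2}$ graph near $X_0$. □

*Proof of the Main Lemma.* Suppose the lemma fails for pairs $(\Omega_k,u_k)$ with $M_k\to\infty$ and $c_k,\varepsilon_k\to0$. For $Y\in\Gamma_k$ and each scale $s$, choose a nonzero vector $p_{Y,s}$ such that $u_k/|p_{Y,s}|$ is $e(s)$-flat in $C_s(Y)$ in the direction of $p_{Y,s}$. Here $e(s)=2\varepsilon_k\max(1,s)^\alpha$. Normalize so that $p_{0,1}=e_n$.

Suppose $C_s(Y)\subset C_{s'}(Y')$. Comparing the two approximations on the smaller cylinder, and using $u_k(Y)=0$ and $Y\in\partial\Omega_k$, we get
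$$s\,|p_{Y,s}-p_{Y',s'}|\le C\big(s\,e(s)|p_{Y,s}|+s'e(s')|p_{Y',s'}|\big).$$
Summing over dyadic scales, we find for fixed $s\le1\le R$ and large $k$ that
$$|p_{0,R}-e_n|\le C\varepsilon_kR^\alpha,\qquad|p_{Y,s}-e_n|\le C\varepsilon_k\log(2/s)\quad(Y\in\Gamma_k\cap C_3). \tag{6.3}$$
Here $C$ depends only on $n$ and $\alpha$. The first bound gives
$$(x_n-C\varepsilon_kR^{1+\alpha})^+\le u_k\le(x_n+C\varepsilon_kR^{1+\alpha})^+\quad\text{in }C_R.$$
So Lemma 3.1 applies with $W=\mathbf R^{n+1}$, and
$$|v(X)|\le C(1+\|X\|)^{1+\alpha}. \tag{6.4}$$

We next identify $v$. The measures $\mu_k$ are locally bounded. So for fixed $r$, the hypothesis on $D$ gives
$$m_k(Y_k(\xi),2r)-m_k(Y_k(\xi),r)=o(\varepsilon_k),$$
locally uniformly in $\xi$. By Lemma 3.1, $\chi_{2r}*g=\chi_r*g$ for every $r$. Letting $r=2^{-j}\to0$, we obtain $g=\chi_1*g$.

By (3.1) and (6.4), $g$ is tempered. Since $\widehat{\chi_1}\ne1$ away from the origin, $g$ is a polynomial. Testing (3.1) with $\varphi(x/R,t/R^2)$ gives
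$$\int_\Pi g(Rx',R^2t)\,\varphi\,d\sigma=O(R^\alpha)\quad\text{as }R\to\infty.$$
This holds for every even $\varphi$, and $\alpha<1$, so $g$ is constant.

Then $v-g|x_n|$ is caloric on $\mathbf R^{n+1}$ and obeys (6.4). By interior estimates, it is affine in $x$ and independent of $t$. Hence $v=\beta+z\cdot x$ in $\{x_n>0\}$, for some $\beta\in\mathbf R$ and $z\in\mathbf R^n$.

It remains to carry the convergence up to the boundary. Let $P_k=\overline{\Omega_k}$ and fix $s\le1$. Let $X\in P_k\cap C_2$ with $x_n\le s/4$. For large $k$, both $X$ and $X^s=(x',s/2,t)$ lie in $P_k\cap C_s(Y)$, where $Y=Y_k(x',t)$. On that set, $u_k$ differs by at most $C\varepsilon_ks$ from an affine function of $x$ with gradient $p_{Y,s}$. By (6.3),
$$|w_k(X)-w_k(X^s)|\le Cs\log(2/s).$$
Since $s$ is arbitrary, $w_k-(\beta+z\cdot x)\to0$ uniformly on $P_k\cap C_2$. As $w_k(0)=0$, we have $\beta=0$. Putting $p_k=e_n+\varepsilon_kz$, we conclude that
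$$|u_k-p_k\cdot x|=o(\varepsilon_k)\quad\text{on }P_k\cap C_2.$$

Every point of $C_1\setminus P_k$ lies vertically below a point of $\Gamma_k\cap C_2$, so $p_k\cdot x\le o(\varepsilon_k)$ there. Thus $u_k/|p_k|$ is $o(\varepsilon_k)$-flat in $C_1$. This contradicts $E_k(0,1)>\varepsilon_k/8$. □
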